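\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
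\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\DM}{\mathrm{DM}^{\et}}
\newcommand{\SH}{\mathrm{SH}^{\et}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}

\title{Étale motives of smooth projective origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a perfect field of finite cohomological dimension, we determine which integral étale motives are direct summands of motives of smooth projective varieties: they are the geometric motives which are rationally Chow motives and which come, up to retracts, from the sphere spectrum. The second condition is automatic over an algebraically closed field, where every Chow motive therefore has an integral étale Chow model. It fails for an explicit Galois lattice over a rational function field.
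\end{abstract}
\tableofcontents

\subsection{Introduction.}

Let $k$ be a perfect field of finite cohomological dimension and of characteristic exponent $p$. Write $\SH(k)$ for the $\infty$-category of hypercomplete étale motivic spectra over $k$, and $\DM(k)$ for that of $\Z$-modules in $\SH(k)$. These are the étale motives of \cite{Ayo14} and \cite{CD16}. A smooth $k$-scheme $X$ has a suspension spectrum $\Sp[X]$ and a motive $M(X)=\Z\otimes\Sp[X]$. We set $M\{a\}=M(a)[2a]$ and $M_\Q=M\otimes\Q$. A motive is \emph{geometric} if it is obtained from the $M(X)\{a\}$ by shifts, cones and retracts.

This paper is about the motives for which no cone is needed.

\begin{defi*}
Let $M$ be an object of $\DM(k)$. It is an \emph{étale Chow motive} if it is a direct summand of $M(X)\{a\}$ for some smooth projective $X$ and some $a\in\Z$. It is \emph{spherical} if it is a direct summand of $\Z\otimes E$ for some $E$ in $\SH(k)$.
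\end{defi*}

We answer two questions. Can étale Chow motives be recognised on their rationalisation? If not, what else is needed?

\begin{mainthm}(Theorem~\ref{main}, Proposition~\ref{closed} and Example~\ref{counter})
\begin{enumerate}
\item A geometric motive $M$ over $k$ is an étale Chow motive if and only if $M_\Q$ is a Chow motive and $M$ is spherical.
\item If $k$ is algebraically closed, all geometric motives are spherical.
\item Over $\C(t_1,\dots,t_{42})$, there is a Galois lattice whose Artin motive is not spherical, and is therefore not an étale Chow motive.
\end{enumerate}
\end{mainthm}

With rational coefficients, Chow motives form the heart of Bondarko's weight structure \cite{Bon10}. Integral étale motives have no such weight structure, as Bondarko and Ivanov point out in the introduction of \cite{BI15}. Étale Chow motives were studied by Rosenschon and Sawant \cite{RS18}, and by Rosas-Soto \cite{Ros24}, who constructs particular ones such as integral Picard and Albanese motives. Ruimy and Tubach \cite{RT24} characterised the larger class of geometric motives: over a field, these are the dualisable objects. As far as we know, no characterisation of étale Chow motives has appeared, even over $\C$. Point (3) is a Galois counterpart of Carlsson's counterexample to Steenrod's problem on equivariant Moore spaces \cite{Car81}.

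The first step produces a smooth variety which is not proper.

\begin{thm*}(Theorem~\ref{smooth})
Let $M$ be a spherical geometric motive. If $M_\Q$ is a direct summand of $M(S)_\Q\{a\}$ with $S$ smooth and quasi-projective, then $M$ is a direct summand of $M(U)\{a'\}$ with $U$ smooth and affine.
\end{thm*}

The variety $U$ approximates the space of trivialisations of a torsion cohomology class. The second step removes its boundary. When $M_\Q$ is pure, the obstruction to extending $M(U)\to M$ to a compactification is torsion, and it is killed by ramifying along the boundary. A finite cover would destroy the splitting, so we ramify by means of a family of complete intersections of large dimension. This combines the covers of Bloch--Gieseker \cite{BG71} and Kawamata \cite{Kaw81} with the Godeaux--Serre construction \cite{Ser58}. In both steps we use a method of \cite{CD16} and \cite{RT24}: a rational solution is lifted up to a torsion error, which rigidity turns into a question about étale sheaves.

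The last section contains the following application.

\begin{thm*}(Corollaries~\ref{models} and~\ref{hodge})
Over an algebraically closed field, every Chow motive with rational coefficients is the rationalisation of an étale Chow motive. Over $\C$, every lattice in a Hodge substructure of the cohomology of a smooth projective variety is, up to a Tate twist, a direct summand of the integral cohomology modulo torsion of another one.
\end{thm*}

\begin{rem*}
We do not control the Tate twists. Fields of infinite cohomological dimension, such as $\Q$, are not covered by the criterion. Over them, we only obtain that a rationally pure geometric motive becomes an étale Chow motive after a finite extension.
\end{rem*}

\subsection{First reductions.}

Tensor products are derived and connectivity refers to homological degrees. An object is \emph{torsion} if its rationalisation vanishes.

\begin{rec}\label{facts}
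We use the following results.
\begin{enumerate}
\item The $\Sp[U]\{a\}$, with $U$ smooth of finite type, are compact generators of $\SH(k)$ (\cite[\S3.2]{AGV22}). Thus geometric motives are the compact objects of $\DM(k)$, and maps out of them commute with localisation of the coefficients. The category $\DM(k)$ is $\Z[1/p]$-linear (\cite{CD16}).

\item For $S$ smooth, let $\rho_!$ be the colimit-preserving functor from hypersheaves of spectra on $S_\et$ to $\SH(S)$ which sends an étale $S$-scheme to its suspension spectrum. It commutes with pullbacks and induces an equivalence on torsion $\Z[1/p]$-modules (rigidity, \cite[Théorème 4.1]{Ayo14}, \cite[Theorem 5.5.3]{CD16}). Hence a torsion motive $T$ over $k$ is a complex of Galois modules, and $\Map(M(U),T)=\RG(U,T)$. For $n$ prime to $p$, the motive $M(U)/n$ is the $\Z/n$-dual of $\RG(U_{\bar k},\Z/n)$. It is connective and bounded, with finite homology groups.

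\item Étale motives have the six operations, purity for smooth schemes, Chern classes and the projective bundle formula (\cite{Ayo14,CD16}). Rationally, they are Voevodsky's motives \cite{Voe00}. In particular $\HH^{2q}(U,\Q(q))=\mathrm{CH}^q(U)_\Q$, and $\Hom(P,P'[i])=0$ for $i>0$ when $P$ and $P'$ are rational Chow motives.

\item Let $T$ be a bounded complex of finite Galois modules of order prime to $p$. On affine $k$-schemes, the functor $\RG(-,T)$ is $\A^1$-invariant and commutes with filtered colimits of rings. It takes the same value on $R$ and $R/I$ for a henselian pair $(R,I)$ (\cite{Gab94}). It satisfies Milnor excision (\cite{BM21}): it preserves fibre products of rings $R_1\times_{R_0}R_2$ in which $R_2\to R_0$ is surjective.
\end{enumerate}
\end{rec}

\begin{lem}\label{conn}
\begin{enumerate}
\item For every geometric motive $M$, there is an integer $m$ such that $\Hom(M,G)=0$ for all $m$-connective torsion motives $G$.
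\item If $f\colon S\to\Spec(k)$ is smooth, the functor $f_\sharp\rho_!$ sends $m$-connective torsion complexes of $\Z[1/p]$-sheaves to $m$-connective torsion motives.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is stable under shifts, twists, cones and retracts. It holds for $M(U)$ because $U$ has finite étale cohomological dimension. For the second one, connective torsion complexes are generated under colimits and extensions by the sheaves $\Z/n[V]$, with $V$ affine and étale over $S$. Their images $M(V)/n$ are connective.
\end{proof}

For a motive $M$, let $J(M)$ be the fibre of the action map $\Z\otimes M\to M$, the tensor product being over the sphere spectrum. Let
$$\partial_M\colon M\to J(M)[1]$$
be the boundary map. Every map $\Z\otimes E\to M$ factors through the action map, so $M$ is spherical if and only if $\partial_M=0$.

\begin{lem}\label{local}
Let $M$ be a geometric motive. Each of the following properties holds for $M$ if and only if it holds with coefficients in $\Z_{(\ell)}$ for all primes $\ell\neq p$: being spherical, being an étale Chow motive, being a direct summand of some $M(U)\{a\}$ with $U$ smooth and affine.
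\end{lem}
\begin{proof}
The first property is the vanishing of an element of a $\Z[1/p]$-module whose formation commutes with localisation. The two other classes are stable under finite sums, by the projective bundle formula and Jouanolou's device. Hence the $d\in\Z[1/p]$ such that $d\cdot\id_M$ factors through an object of the class form an ideal. The property at $\ell$ means that this ideal is not contained in $(\ell)$.
\end{proof}

When we say that we \emph{localise at $\ell$}, we fix a prime $\ell\neq p$, set $\Lambda=\Z_{(\ell)}$ and tacitly localise all spectra and motives at $\ell$.

\subsection{Summands of smooth varieties.}

We need to work in a stable range, so we first recall that suspensions have smooth models. This construction is due to Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO23}.

\begin{lem}\label{susp}
Let $S$ be smooth and affine and let $b\geqslant0$. There is a smooth affine scheme $S_b$ with $\Sp[S_b]\simeq\Sp\oplus\Sp[S]\{b\}$, the first projection being induced by $S_b\to\Spec(k)$.
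\end{lem}
\begin{proof}
Set $S_0=S\sqcup\Spec(k)$. Assume that $S_b$ is constructed and has a rational point $s$. Embed it in $\A^N$ with ideal $I$, and let $S_{b+1}=\Spec\,\OO(\A^N)[t,I/t]$ be the deformation to the normal bundle. This scheme is smooth. The divisor $t=0$ is a vector bundle over $S_b$ and its complement is $\A^N\times\mathbb{G}_m$.

The same construction for the point $s$ gives $\A^{N+1}$. It maps to $S_{b+1}$, compatibly with $t$ and isomorphically over $t\neq0$. By homotopy purity, the cofibre of $\Sp\simeq\Sp[\A^{N+1}]\to\Sp[S_{b+1}]$ is that of $\Sp\{1\}\to\Sp[S_b]\{1\}$, namely $\Sp[S]\{b+1\}$.
\end{proof}

Localise at $\ell$. Let $S$ be smooth and affine, let $T$ be a bounded torsion motive with finite homology groups, and let $\alpha\colon\Sp[S]\to T$ be a map of motivic spectra, with fibre $F$. For an affine $S$-scheme $Z$, set
$$\mathfrak{F}(Z)=\{\text{paths from }\alpha|_Z\text{ to }0\text{ in }\Omega^\infty\RG(Z,T)\}.$$
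When $Z$ is smooth over $k$, this is the space of lifts of $\Sp[Z]\to\Sp[S]$ to $F$. Let $\mathfrak{F}_0$ be the restriction of $\mathfrak{F}$ to affine étale $S$-schemes. Extending $\Sp[-]$ and $M(-)$ to presheaves by colimits, we get a tautological map
$$\gamma\colon\Sp[\mathfrak{F}_0]\to F.$$

The next lemma replaces $\mathfrak{F}_0$ by a single variety. The use of henselian invariance to pass from arbitrary rings to smooth ones follows an observation of Mathew, see \cite[Appendix A]{EHKSY}.

\begin{lem}\label{approx}
Let $M$ be geometric. For any map $M\to M(\mathfrak{F}_0)$, the composite $M\to\Lambda\otimes F$ factors through the motive of a smooth affine scheme.
\end{lem}
\begin{proof}
The presheaf $\mathfrak{F}_0$ is the colimit of a semi-simplicial presheaf whose terms are coproducts of representables. As $M$ is compact, the given map factors through the colimit of a semi-simplicial subobject $V_\bullet$ with finitely many summands in total.

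Let $\Delta^n$ be the algebraic simplex and let $\mathcal{Z}$ be the coend of the $V_n\times\Delta^n$ in presheaves of spaces on affine $S$-schemes. The projection $\mathcal{Z}\to\mathrm{colim}\,V_\bullet$ is an $\A^1$-equivalence, and it gives a point of $\mathfrak{F}(\mathcal{Z})$. It is enough to factor $\mathcal{Z}\to\mathfrak{F}$ through a smooth affine $S$-scheme.

The presheaf $\mathcal{Z}$ is built by attaching finitely many cells $V\times\Delta^n$, each along the colimit of its proper faces. Perform the same attachments in the category of affine schemes, and call the result $Z$. In that category, the colimit of the proper faces is their union $V\times\partial\Delta^n$, and attaching the cell to $\Spec(R)$ gives the spectrum of
$$R\times_{\OO(V\times\partial\Delta^n)}\OO(V\times\Delta^n).$$
Apply Milnor excision, first to the unions of faces and then to these squares. This shows that $\mathfrak{F}(Z)\to\mathfrak{F}(\mathcal{Z})$ is an equivalence.

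Since $\mathfrak{F}$ commutes with filtered colimits of rings, the resulting map $Z\to\mathfrak{F}$ factors through an affine $S$-scheme $Z'$ of finite type. Embed $Z'$ in some $\A^N_S$. By henselian invariance, $Z'\to\mathfrak{F}$ extends to the henselisation of $\A^N_S$ along $Z'$. It therefore extends to an affine étale neighbourhood of $Z'$, which is smooth.
\end{proof}

\begin{lem}\label{range}
Assume that $T$ is $c$-connective with $c\geqslant3$, and that $S=S'_b$ is given by Lemma~\ref{susp}. Then the cofibre of $\Lambda\otimes\gamma$ is torsion and $\min(2c-1,2b+c)$-connective.
\end{lem}
\begin{proof}
Let $f\colon S\to\Spec(k)$ be the structure map and let $\mathcal{C}$ be the cofibre of $\Sigma^\infty_+\mathfrak{F}_0\to\Sp$ in hypersheaves of spectra on $S_\et$. The tautological trivialisation of $\alpha$ gives a map $\mathcal{C}\to f^*T$. By the octahedral axiom, the cofibre of $\gamma$ is the fibre of the composite
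$$f_\sharp\rho_!\mathcal{C}\longrightarrow f_\sharp f^*T=\Sp[S]\otimes T\longrightarrow T.$$

Put $K=T_{\bar k}[-1]$. The stalks of $\mathfrak{F}_0$ are equivalent to $\Omega^\infty K$, and on stalks $\mathcal{C}\to f^*T$ is the suspension of the counit $\Sigma^\infty\Omega^\infty K\to K$. Both sides are torsion, and the fibre of the counit is $(2c-2)$-connective by Freudenthal's theorem. By Lemma~\ref{conn}, the fibre of the first arrow is thus torsion and $(2c-1)$-connective after tensoring with $\Lambda$.

The fibre of the second arrow is $\Sp[S']\{b\}\otimes T$. After tensoring with $\Lambda$, it is torsion and $(2b+c)$-connective.
\end{proof}

\begin{thm}\label{smooth}
Let $M$ be a spherical geometric motive. Assume that $M_\Q$ is a direct summand of $M(S)_\Q\{a\}$ with $S$ smooth and quasi-projective. Then $M$ is a direct summand of $M(U)\{a'\}$ for some smooth affine $U$ and some $a'\in\Z$.
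\end{thm}
\begin{proof}
We localise at $\ell$, using Lemma~\ref{local}. By twisting and by Jouanolou's device, we may assume that $a=0$ and that $S$ is affine. Choose a map of spectra $r\colon\Sp[S]\to M$ such that $r_\Q$ has a section.

The spectrum $M$ is a filtered colimit of compact spectra. As the motive $M$ is compact and spherical, there are a compact spectrum $E$ and a map $\varepsilon\colon E\to M$ such that $\Lambda\otimes E\to M$ has a section. Rationally, $\varepsilon$ factors through $r$. Since $E$ is compact, we can clear denominators and find a map $\sigma\colon E\to\Sp[S]$ and a power $n$ of $\ell$ with
$$r\sigma=n\varepsilon.$$

For $b\geqslant0$, extend $r\{b\}$ by zero to a map $r_b\colon\Sp[S_b]\to M\{b\}$. Let $T=(M/n)\{b\}$ and let $\alpha\colon\Sp[S_b]\to T$ be the reduction of $r_b$. Its fibre $F$ is the pullback of $n\colon M\{b\}\to M\{b\}$ along $r_b$. The above equation shows that $\varepsilon\{b\}$ factors through the projection $F\to M\{b\}$. Hence $\Lambda\otimes F\to M\{b\}$ has a section $s$.

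If $M/n$ is $t$-connective, then $T$ is $(t+2b)$-connective. By Lemma~\ref{range}, for $b$ large the cofibre $G$ of $M(\mathfrak{F}_0)\to\Lambda\otimes F$ is torsion and $(4b-t')$-connective, with $t'$ independent of $b$. By Lemma~\ref{conn}, the group
$$\Hom(M\{b\},G)=\Hom(M,G\{-b\})$$
vanishes for $b$ large. Then $s$ lifts to $M(\mathfrak{F}_0)$. By Lemma~\ref{approx}, it factors through some $M(U)$, and so does the identity of $M\{b\}$.
\end{proof}

\subsection{Pure spherical motives are étale Chow motives.}

\begin{thm}\label{main}
A geometric motive $M$ is an étale Chow motive if and only if it is spherical and $M_\Q$ is a Chow motive.
\end{thm}

We localise at $\ell$ until the end of the proof.

\begin{lem}\label{transfer}
Let $\pi\colon V\to U$ be a projective morphism of smooth equidimensional $k$-schemes, and let $e=\dim V-\dim U$. If some $z\in\HH^{2e}(V,\Lambda(e))$ has an invertible direct image $\pi_*z\in\HH^0(U,\Lambda)$, then $M(V)\to M(U)$ has a section.
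\end{lem}
\begin{proof}
By purity, $\pi^!\Lambda_U\simeq\Lambda_V\{e\}$, and $\pi_*z$ is the composite
$$\Lambda_U\to\pi_*\Lambda_V\xrightarrow{z}\pi_!\pi^!\Lambda_U\to\Lambda_U.$$
Hence the last arrow has a section. Its image under $(U\to\Spec(k))_\sharp$ is $M(V)\to M(U)$.
\end{proof}

A \emph{boundary} on a smooth projective scheme $X$ will mean a family $D_1,\dots,D_r$ of divisors, possibly empty or disconnected, such that each $D_I=\bigcap_{i\in I}D_i$ is smooth of codimension $|I|$.

\begin{prop}\label{cover}
Let $(D_i)$ be a boundary on $X$ with complement $U$, and let $n$ be a power of $\ell$. There are a smooth projective scheme $Y$, a boundary $(E_i)$ on $Y$ with complement $V$, and a morphism $f\colon Y\to X$ such that $f^*D_i=nE_i$ for all $i$ and such that $M(V)\to M(U)$ has a section.
\end{prop}
\begin{proof}
Treating one index at a time, it suffices to obtain $f^*D_1=nE_1$ and $f^*D_i=E_i$ for $i>1$. We may assume that $X$ has pure dimension $d$. By Lemma~\ref{transfer}, we may also replace $X$ by its base change to a finite extension of degree prime to $\ell$. General members of linear systems are therefore available even if $k$ is finite.

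Choose a very ample line bundle $B$ on $X$ such that $B(D_1)$ is very ample. Cover $U$ by $t$ affine open subschemes, let $\delta$ be the cohomological dimension of $k$, and fix
$$m>2d+\delta+t,\qquad g=d+m+1,\qquad q=2m+1.$$

We first construct $Y$. On $X\times\PP^m\times\PP^m$, with homogeneous coordinates $(x_i)$ and $(y_i)$, consider
$$L_1=B(D_1)\boxtimes\OO(n,0),\qquad L_2=B\boxtimes\OO(0,n).$$
Let $W$ be the $\PP^1$-bundle of invertible quotients $(u,v)\colon L_1\oplus L_2\to\OO_W(1)$. Let $Y_0\subset W$ be cut out by the equations
$$u\Big(\sum_i a_{ji}x_i^n\Big)+v\Big(\sum_i b_{ji}y_i^n\Big)=0,\qquad 1\leqslant j\leqslant g,$$
where the $a_{ji}$ and the $b_{ji}$ are general sections of $B(D_1)$ and $B$. Since $g>\dim(X\times\PP^m)$, the $g$ sections $\sum_i a_{ji}x_i^n$ have no common zero on $X\times\PP^m$, and neither do the $\sum_i b_{ji}y_i^n$. Hence $Y_0$ lies in the open subscheme $W^\circ$ where $u$ and $v$ are both invertible.

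Stratify $W^\circ$ according to which coordinates $x_i,y_i$ vanish and which $D_i$ contain the point. On each stratum, our linear system defines an unramified morphism. Indeed, the ratios of its sections include local coordinates on $X$, the $n$-th powers of the ratios of the non-zero $x_i$ and of the non-zero $y_i$, and a coordinate on the fibre of $W^\circ$. By Bertini's theorem for unramified morphisms \cite[Théorème 6.10]{Jou83}, the equations are transversal to every stratum. Thus $Y_0$ is smooth and the $D_i$ pull back to a boundary on it.

On $Y_0$, the map $v^{-1}u$ is an isomorphism $\OO(D_1)\simeq\OO(-1,1)^{\otimes n}$. Let $\sigma$ be the canonical section of $\OO(D_1)$, and let $Y\to Y_0$ be the cyclic cover $w^n=\sigma$, with $w$ in $\OO(-1,1)$. The scheme $Y$ is smooth and projective. The divisors $E_1=\{w=0\}$ and $E_i=f^*D_i$ for $i>1$ form a boundary, and $f^*D_1=nE_1$.

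We now construct the section. Over $U$, the section $w$ is invertible and determines $v^{-1}u$. Taking $(wx:y)$ as new coordinates $(x:y)$, we identify $V$ with the closed subscheme of $U\times\PP^q$ defined by
$$\sum_i a_{ji}x_i^n+\sigma\sum_i b_{ji}y_i^n=0,\qquad 1\leqslant j\leqslant g.$$
Here we use that these equations have no solution with $x=0$ or with $y=0$. Let $\iota$ be this closed immersion of codimension $g$ and let $\Omega$ be its complement. Let $h$ be the hyperplane class of $\PP^q$. We claim that $h^q$ vanishes in $\HH^{2q}(\Omega,\Lambda(q))$.

Put $\beta=c_1(B(D_1))$. The equations give a nowhere vanishing section of $(B(D_1)\boxtimes\OO(n))^{\oplus g}$ on $\Omega$, so that $(nh+\beta)^g=0$ there. Moreover $\beta^{d+1}=0$ rationally, and $q\geqslant g+d$. Expanding $((nh+\beta)-\beta)^q$ shows that $h^q|_\Omega$ is torsion. It thus comes from $\HH^{2q-1}_\et(\Omega,\Q_\ell/\Z_\ell(q))$.

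The scheme $\Omega$ has dimension $d+q$ and is the union of $g$ open subschemes which are affine over $U$. By Artin's vanishing theorem and Mayer--Vietoris, its cohomological dimension is at most
$$(d+q+\delta)+(g-1)+(t-1)=3m+2d+\delta+t<2q-1.$$
This proves the claim. The Gysin sequence now gives $z\in\HH^{2(q-g)}(V,\Lambda(q-g))$ with $\iota_*z=h^q$. The direct image of $z$ on $U$ is that of $h^q$, which is $1$. Lemma~\ref{transfer} gives the section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two conditions are clearly necessary. Assume that they hold. By Lemma~\ref{local}, it suffices to prove the result at $\ell$. By Theorem~\ref{smooth}, after twisting $M$ there is a split epimorphism $\varphi\colon M(U)\to M$ with $U$ smooth and affine.

Gabber's theorem \cite[Exposé X, Theorem 2.1]{ILO14} provides, for a projective closure of each component of $U$, a smooth projective alteration of degree prime to $\ell$ on which the complement of $U$ becomes a strict normal crossings divisor. The group $\HH^0(U,\Lambda)$ embeds in $\mathrm{CH}^0(U)_\Q$, so the direct image of $1$ is the degree. By Lemma~\ref{transfer}, we may thus assume that $U$ is the complement of a boundary $D_1,\dots,D_r$ in a smooth projective scheme $X$.

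Let $M(X/U)$ be the cofibre of $M(U)\to M(X)$. The obstruction to extending $\varphi$ to $M(X)$ is the composite
$$o\colon M(X/U)[-1]\to M(U)\xrightarrow{\varphi}M.$$
By the Gysin triangles, its source is a successive extension of the $M(D_I)\{|I|\}[-|I|]$ with $I\neq\emptyset$. As $M_\Q$ is a Chow motive, we get $o_\Q=0$. Hence $o$ is killed by a power $n$ of $\ell$, and it is the Bockstein of a map $o'\colon M(X/U)\to M/n$.

Let $\mathcal{K}_X$ be the fibre of $\Z/n\to \mathrm{R}j_*\Z/n$ on $X_\et$, where $j\colon U\to X$ is the inclusion. Its cohomology sheaves lie in degrees $2,\dots,r+1$. Étale locally, they are generated by cup products of Kummer classes of equations of the $D_i$. If $f\colon Y\to X$ is given by Proposition~\ref{cover}, these equations become $n$-th powers étale locally on $Y$. Hence $f^*\mathcal{K}_X\to\mathcal{K}_Y$ is zero on cohomology sheaves.

Apply the proposition $r$ times, and call the composite $f\colon Y\to X$ again. Between complexes concentrated in the same $r$ consecutive degrees, a composite of $r$ maps which are zero on cohomology vanishes. Therefore $f^*\mathcal{K}_X\to\mathcal{K}_Y$ is now zero, and so is its adjoint $\mathcal{K}_X\to\mathrm{R}f_*\mathcal{K}_Y$. Pushing forward to $\Spec(k)$ and dualising, we see that $M(Y/V)/n\to M(X/U)/n$ is zero.

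The map $o'$ factors through $M(X/U)/n$, so it vanishes on $M(Y/V)$. Hence $M(V)\to M(U)\to M$ extends to $M(Y)$. This map is a composite of split epimorphisms, and so $M$ is a direct summand of $M(Y)$.
\end{proof}

\subsection{The spherical condition.}

\begin{prop}\label{closed}
If $k$ is algebraically closed, every geometric motive is spherical.
\end{prop}
\begin{proof}
Localise at $\ell$, and let $\widehat M$ be the $\ell$-completion of a geometric motive $M$. By rigidity, $\Map(\Lambda,\widehat M)$ is an $\ell$-complete complex whose reduction modulo $\ell$ is $M/\ell$. It is thus a finite sum of shifts of $\Z_\ell$ and of groups $\Z/\ell^a$. Let $K$ be the corresponding sum of shifts of $\Lambda$ and of the $\Z/\ell^a$, seen as a motive. It is spherical, since it is the linearisation of a sum of Moore spectra. We have maps
$$M\to\widehat M\leftarrow K$$
which are equivalences modulo $\ell$. Their cofibres are therefore $\Q$-modules, on which $J$ vanishes. Hence $J(M)\simeq J(\widehat M)\simeq J(K)$.

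The homotopy groups of $\Lambda\otimes\Lambda$ in positive degrees are killed by $\ell$, by Cartan's computation of the stable homology of Eilenberg--Mac Lane spaces \cite{Car55}. The complex $J(\Lambda)$ is the sum of shifts of these groups, so $J(K)$ is killed by a power of $\ell$. Consequently, the restriction
$$\Hom(\widehat M,J(K)[1])\to\Hom(K,J(K)[1])$$
is bijective. It sends $\partial_{\widehat M}$ to $\partial_K=0$. Hence $\partial_{\widehat M}=0$, and its restriction $\partial_M$ vanishes as well.
\end{proof}

To find a motive which is not spherical, we use characteristic classes of local systems. Write $\F=\F_2$, and let $\Gamma$ be a discrete group. For a complex $K$ of $\F[\Gamma]$-modules, let $o_K\in\Ext^2(K,K)$ be the boundary map of the triangle $K[1]\to\F\otimes_\Z K\to K$.

\begin{lem}\label{theta}
There are classes $\theta_i(K)\in\Ext^{2i}_{\F[\Gamma]}(K,K)$, natural in $K$ and compatible with shifts, with the following properties.
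\begin{enumerate}
\item $\theta_0(K)=\id$ and $\theta_1(K)=o_K$.
\item $\theta_i(K\boxtimes K')=\sum_{a+b=i}\theta_a(K)\boxtimes\theta_b(K')$.
\item $\theta_i(K)=0$ for $i>0$ if $K$ is a direct summand of $\F\otimes E$, with $E$ a spectrum with an action of $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Theta=\F\otimes_{\F\otimes\F}\F$ be the topological Hochschild homology of $\F$, and let $\Theta'=\F\otimes_{\F\otimes_\Z\F}\F$. By Bökstedt's theorem (see \cite{KN22}), $\pi_*\Theta=\F[u]$ with $u$ of degree $2$, and $\Theta\to\Theta'$ is bijective on $\pi_2$.

View $\Theta$ as an $\F$-algebra through its left factor, and hence as a symmetric bimodule. The right factor is a map of commutative $\F\otimes\F$-algebras $\F\to\Theta$. It induces a monoidal natural transformation $K\to\Theta\otimes_\F K$ on $\F$-modules, and thus on $\F$-modules with an action of $\Gamma$. Define $\theta_i$ as the coefficient of $u^i$. This gives (2) and $\theta_0=\id$. For $K=\F\otimes E$, the transformation is obtained by tensoring with $E$ the unit $\F\to\Theta$, seen as a map of left modules. This gives (3).

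Finally, $\theta_1$ is induced by the non-zero element of
$$\Hom_{\F\otimes_\Z\F}(\F,\F[2])=\Hom_\F(\Theta',\F[2])=\F.$$
The boundary map of the non-split triangle of bimodules $\F[1]\to\F\otimes_\Z\F\to\F$ is also non-zero, so the two agree.
\end{proof}

We also need a module with $o\neq0$. We use an algebra which goes back to Koblitz, see \cite[\S3]{BO78} and \cite{Zda18}.

\begin{lem}\label{nolift}
Let $q=x_1x_2+x_3x_4+x_5x_6$ and $A=\F[x_1,\dots,x_6]/(x_1^2,\dots,x_6^2,q)$. Let the generators of $\Z^6$ act on $A$ by multiplication by the $1+x_i$. Then $o_A\neq0$.
\end{lem}
\begin{proof}
Assume that $o_A=0$. A retraction $\F\otimes_\Z A\to A[1]$ gives by adjunction an extension $\widetilde A$ of $A$ by $A$ in $\Z[\Z^6]$-modules, which is free over $\Z/4$. By Nakayama's lemma $\widetilde A$ is cyclic, so it is a commutative ring with $\widetilde A/2=A$. Lift the $x_i$ to this ring. The elements $x_i^2$ and $q$ are divisible by $2$, whence
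$$0=q^2=2e,\qquad e=x_1x_2x_3x_4+x_1x_2x_5x_6+x_3x_4x_5x_6.$$
By freeness, $e=0$ in $A$. Consider now the linear form on $\F[x_1,\dots,x_6]/(x_i^2)$ which adds the coefficients of the three monomials of $e$. It takes the value $1$ on $e$. It vanishes on the ideal $(q)$, because the product of $q$ with a monomial contains either none or exactly two of these three monomials. This is a contradiction.
\end{proof}

\begin{ex}\label{counter}
Let $k=\C(t_1,\dots,t_{42})$ and $k'=k(\sqrt{t_1},\dots,\sqrt{t_{42}})$, with Galois group $Q=((\Z/2)^6)^7$. The cyclic module $N=A^{\boxtimes7}$ is a quotient of $\Z[Q]$. Let $L\subset\Z[Q]$ be the kernel. Since $N$ is a successive extension of copies of $\Z/2$, the Artin motive of $L$ is geometric. Its rationalisation is the Chow motive of $\Spec(k')$. We show that it is not an étale Chow motive. By Theorem~\ref{main}, it is then not spherical.

Assume that $L$ is a direct summand of $M(X)\{a\}$ with $X$ smooth and projective. Spread $X$ out to a smooth projective family over a dense open subscheme $B\subset\mathbb{G}_m^{42}$. After shrinking $B$, the splitting modulo $2$ extends to a splitting of constructible complexes on $B$. The space $B(\C)$ contains a real torus $\{|t_i|=\epsilon_i\}$: choose the radii so that one monomial of an equation vanishing on the complement of $B$ dominates the others. Let $\Gamma=\Z^{42}$ be the fundamental group of this torus. By Artin's comparison theorem, $\F\otimes_\Z L$ is a direct summand of $\F\otimes E$, where $E$ is a shift of the suspension spectrum of the fibre, with its monodromy action of $\Gamma$.

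Thus $\theta_4$ vanishes on $\F\otimes_\Z L$, and $\theta_2$ vanishes on the permutation module $\F[Q]$. By naturality, $\theta_2(\F\otimes_\Z N)$ factors through $\F\otimes_\Z L[1]$, and so $\theta_4\theta_2=0$ on $\F\otimes_\Z N$. Naturality for the map $\F\otimes_\Z N\to N$ then shows that $\theta_4(N)\theta_2(N)=\psi\, o_N$ for some class $\psi$. Hence
$$\theta_4(N)\,\theta_2(N)\,\theta_1(N)=\psi\, o_N^2$$
in the multigraded algebra $\Ext^*_{\Gamma}(N,N)=\Ext^*_{\Z^6}(A,A)^{\otimes7}$.

Compare the components of multidegree $(2,\dots,2)$. Let $o_j$ be the class $o_A$ in the $j$-th factor. We have $o_N^2=\sum_j o_j^2$, and $o_j^2$ has degree $4$ in the $j$-th factor, so the right-hand side contributes $0$. By Lemma~\ref{theta}, the left-hand side contributes
$$\frac{7!}{4!\,2!\,1!}\,o_1\cdots o_7=105\,o_1\cdots o_7,$$
which is not zero by Lemma~\ref{nolift}. This is a contradiction.
\end{ex}

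\subsection{Integral models and lattices.}

\begin{lem}\label{lift}
Every geometric motive with rational coefficients over $k$ is the rationalisation of an integral geometric motive.
\end{lem}
\begin{proof}
Let $\mathcal{G}$ and $\mathcal{G}_\Q$ be the categories of integral and of rational geometric motives, and let $\mathcal{T}\subset\mathcal{G}$ consist of the torsion objects. By Recollection~\ref{facts}, the quotient $\mathcal{G}/\mathcal{T}$ is a full subcategory of $\mathcal{G}_\Q$ whose idempotent completion is $\mathcal{G}_\Q$.

Ruimy and Tubach \cite{RT24} proved that dualisable étale motives over a field are geometric. With rigidity, this identifies $\mathcal{T}$ with the category of bounded complexes of Galois modules with finite homology groups of order prime to $p$. It has a bounded t-structure, so $K_{-1}(\mathcal{T})=0$ by \cite{AGH19}. Hence $K_0(\mathcal{G})\to K_0(\mathcal{G}_\Q)$ is surjective. By Thomason's theorem \cite{Tho97}, a dense triangulated subcategory is determined by its image in $K_0$. Thus $\mathcal{G}/\mathcal{T}=\mathcal{G}_\Q$.
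\end{proof}

\begin{cor}\label{models}
If $k$ is algebraically closed, every Chow motive with rational coefficients is the rationalisation of an étale Chow motive, and all its integral geometric models are étale Chow motives. Over an arbitrary field, a geometric motive whose rationalisation is a Chow motive becomes an étale Chow motive over a finite extension.
\end{cor}
\begin{proof}
The first assertion combines Lemma~\ref{lift}, Proposition~\ref{closed} and Theorem~\ref{main}. For the second one, geometric motives over an algebraic closure form the filtered colimit of the categories of geometric motives over the finite extensions (\cite{CD16,RT24}). The variety and the splitting therefore descend to one of them.
\end{proof}

\begin{cor}\label{hodge}
Let $X$ be a smooth projective complex variety. Let $H$ be a torsion-free integral Hodge structure such that $H_\Q$ embeds in some $\HH^j(X,\Q)$. Then a Tate twist of $H$ is a direct summand of the Hodge structure $\HH^{j'}(Y,\Z)/\mathrm{torsion}$, for some smooth projective $Y$ and some $j'$.
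\end{cor}
\begin{proof}
By Poincaré duality, we can work with homology. Polarisable rational Hodge structures are semisimple. After adding a lattice in a complement and rescaling, we may thus assume that $H$ has finite index in $\HH_i(X,\Z)/\mathrm{torsion}$. Let $A$ be the quotient. By the universal coefficient theorem and rigidity, the projection onto $A$ is induced by a map $M(X)\to A[i]$. Its fibre $M$ is geometric, with $M_\Q=M(X)_\Q$. For all $\ell$, the lattice that $M$ defines in $\HH_i(X,\Q_\ell)$ is $H\otimes\Z_\ell$.

By Corollary~\ref{models}, there are maps $M\to M(Y)\{a\}\to M$ whose composite is the identity. Rationally, they are algebraic correspondences, so they induce morphisms of Hodge structures. These preserve the $\ell$-adic lattices for every $\ell$, and hence the integral ones.
\end{proof}

\end{document}
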